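\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Effective spacetime torsion and steady Hawking radiation without horizons in fermionic superfluids}\\[8mm]
{\bf Abstract}
\end{center}

The relation between Hawking temperature and effective torsion, proposed for planar domain walls in $^3$He-A, is extended to stationary $(3+1)$ and $(2+1)$ dimensional flows that have no horizon. The role of the horizon is taken by a single repelling light point, where the flow crosses the sonic surface orthogonally and from which neighbouring rays diverge. For flows that are analytic near the ergoregion, such a point is proved to emit Weyl quasiparticles to infinity for ever, in every energy band and for every initial state that is the vacuum at short distances. For a moving spherical wall of radius $R$, the late-time occupation of beams leaving this point is proved to follow the Fermi--Dirac law with an error $O(R^{-1/5}\ln R)$. The temperature is $\kappa/2\pi$, where $\kappa$ is a torsion component at the light point. A smooth axisymmetric vortex, which can have an ergoregion but has no light point, is shown to emit no steady flux. All results concern the linear Weyl spectrum on a fixed background.

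\medskip
\noindent{\bf PACS numbers:} 04.70.Dy, 04.62.+v, 67.30.H-

\section{Introduction}

Moving textures in superfluid $^3$He-A are a standard model of the Hawking effect, because quasiparticles near a gap node obey the Weyl equation in an effective spacetime \cite{JV,Vol}. Garcia de Andrade \cite{GdA} observed that the surface gravity of a planar moving wall coincides with a component of the effective Cartan torsion, and argued that a rotating vortex does not radiate. The planar wall is a $(1+1)$ dimensional problem, in which a sonic point is automatically a horizon. A texture of finite size is different. Quasiparticles can leave its supersonic region sideways, and there need be no horizon at all.

The derivations of a steady Hawking flux for a linear spectrum on a stationary background that are known to me all start from a horizon. This includes the rigorous results for black holes \cite{FH,Haf} and those for acoustic flows without axial symmetry \cite{Esk}; surface gravities of non-Killing horizons are compared in \cite{CLV}. Emission without a horizon has been obtained from time-dependent flows \cite{BLSV} and from nonlinear dispersion \cite{Rob}. Bosons also have the ergoregion instability \cite{Fri,Kang,Mos}, which is a runaway and not a steady process. For fermions, emission from a potential well stops once its negative levels are filled \cite{JV}. The closest work is that of Barcel\'o et al.\ \cite{BBG}. They found that the horizons of a warp bubble shrink to isolated points of infinite blueshift in more than one space dimension. They analysed the rays near these points but did not solve the quantum problem.

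This paper proves that one such point is enough for steady emission if it repels the nearby rays. Section 2 computes the torsion of a general stationary flow and characterises these points. Section 3 proves that they radiate to infinity at all energies (Theorem 1) and treats the vortex. Section 4 derives the thermal spectrum of a moving wall of finite size, with its temperature given by the torsion (Theorem 2). Section 5 contains the conclusions.

Several tools are borrowed. Propagating a late packet backwards is the method of \cite{FH}. The geometry is that of a radial source \cite{Vasy,CdV}, and monotone observables are standard in scattering theory \cite{DG}. The use of unique continuation across an ergosurface follows \cite{Fri,Mos}.

\section{Non-Riemannian geometry of a stationary flow and its light points}

We set $\hbar=k_B=1$ and work in three space dimensions. For a film one drops a transverse coordinate, and the proofs are unchanged. The line element is $ds^2=-(\omega^0)^2+\sum_a(\omega^a)^2$, with basis one-forms
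\begin{equation}
\omega^0=dt,\qquad \omega^a=\theta^a_j(x)\,\big(dx^j-v^j(x)\,dt\big).
\end{equation}
All fields are smooth. Outside a ball, $\theta^a_j=\delta^a_j$ and $v=v_\infty$ is constant with $|v_\infty|<1$. Let $e_a$ be the triad dual to $\theta^a$, and put
\[
|v|_x^2=\sum_a\theta^a(v)^2,\qquad |p|_x^2=\sum_a(e_a\cdot p)^2 .
\]
The ergoregion is $\{|v|_x\ge1\}$ and the sonic surface is $\{|v|_x=1\}$.

In the teleparallel geometry the connection one-forms vanish, so Cartan's first structure equation gives
\begin{equation}\label{tors}
T^a=d\omega^a=K_{ab}\,\omega^0\wedge\omega^b+(\mbox{spatial terms}),\qquad K_{ab}=-\theta^a([v,e_b]).
\end{equation}
For the planar wall of \cite{GdA} this is $K_{11}=-v_Sc'/c=-{T^1}_{10}$.

The quasiparticle Hamiltonian on $L^2(\R^3,\mathbb C^2)$ is
\begin{equation}
H=\tfrac12\sum_j\big[(\sigma^ae^j_a+v^j)p_j+p_j(\sigma^ae^j_a+v^j)\big]+W(x),\qquad p_j=-i\partial_j .
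\end{equation}
Here $W$ is any smooth Hermitian matrix of compact support. It contains the spin connection and the effective gauge field. The operator $H$ is essentially self-adjoint, and $e^{itH}$ preserves the Sobolev spaces. Outside the ball it equals $H_0=\sigma\cdot p+v_\infty\cdot p$. Its principal symbol $H_1$ has eigenvalues and eigenprojections
\begin{equation}
h_\pm=v\cdot p\pm|p|_x,\qquad \pi_\pm=\tfrac12(1\pm\sigma^an_a),\qquad n_a=e_a\cdot p/|p|_x .
\end{equation}

Rays are the Hamiltonian curves of $h_+$. Since $h_-(x,p)=-h_+(x,-p)$, the map $p\to-p$ turns them into those of $h_-$. With the Poisson bracket $\{f,g\}=\partial_pf\cdot\partial_xg-\partial_xf\cdot\partial_pg$ we have $\{v\cdot p,e_b\cdot p\}=[v,e_b]\cdot p$. Equation (\ref{tors}) then gives
\begin{equation}\label{red}
\{h_\pm,\ln|p|_x\}=-K_{ab}n_an_b\equiv-K(n,n).
\end{equation}
Thus the torsion is exactly the rate of redshift along a ray.

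Let $x_0$ lie on the sonic surface, and let $p_0$ be the unit covector with $n_a=-\theta^a(v)$. At $(x_0,p_0)$ we have $h_+=0$ and $\partial_ph_+=0$. Because $1-|v|_x=\min_p h_+/|p|_x$, we also have $\partial_xh_+=d(1-|v|_x)$ there. We call $x_0$ a {\it light point} if
\begin{equation}
d(1-|v|_x)=\kappa\,p_0,\qquad \kappa\neq0,
\end{equation}
which means that the flow crosses the sonic surface orthogonally. The ray then stands still, with $\dot p=-\kappa p$, and (\ref{red}) shows that
\begin{equation}\label{kappa}
\kappa=K(n,n)\big|_{(x_0,p_0)} .
\end{equation}
So this torsion component is fixed by the metric and by $\partial_t$, although the full torsion depends on the tetrad.

A light point is a fixed point of the ray flow on the space of pairs $(x,n)$. We call it {\it repelling} if all eigenvalues of the linearised flow have positive real part. This property survives small $C^2$ perturbations of the tetrad.

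To make it explicit, choose linear coordinates $x=(s,y)$, centred at $x_0$ and orthonormal there, with $p_0=ds$. Put $q=p_\perp/p_1$. Then $h_+=p_1\tilde h(s,y,q)$, where
\begin{equation}\label{taylor}
\tilde h=\kappa s+\tfrac12|q|^2+q\cdot By+\tfrac12y\cdot My+\cdots
\end{equation}
for some matrices $B$ and $M=M^T$. The dots stand for cubic terms and for quadratic terms containing $s$. The ray equations are
\[
\dot s=\tilde h-q\cdot\partial_q\tilde h,\qquad \dot y=\partial_q\tilde h,\qquad \dot q=-\partial_y\tilde h+q\,\partial_s\tilde h .
\]
Their linearisation is $\dot s=\kappa s$ together with, at $s=0$,
\begin{equation}\label{osc}
\ddot y-(\kappa+B-B^T)\,\dot y+(Q+\kappa B)\,y=0,\qquad Q=M-B^TB .
\end{equation}
A case with $B=0$ appears in \cite{BBG}. To second order the sonic surface is $s=-y\cdot Qy/2\kappa$. For symmetric $B$, the point is therefore repelling exactly when $\kappa>0$ and $Q+\kappa B>0$. If $v$ is constant and $e_a=c(x)\partial_a$, then $B=0$. In that case the upstream tip of any ergoregion bounded by a regular sonic surface of positive curvature is repelling.

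Near a repelling light point there is a positive definite quadratic form in $(s,y,q)$ that increases along rays. Take a decreasing cutoff function of this form. The result is a smooth function $0\le b(x,p)\le1$, homogeneous of degree zero in $p$, compactly supported in $x$, and equal to $1$ near $(x_0,p_0)$. With $\gamma=\kappa/2$ it satisfies
\begin{equation}\label{B}
\{h_+,b\}\le0,\qquad K(n,n)\ge\gamma\ \mbox{ on the support of } b .
\end{equation}

\section{Hawking radiation without a horizon}

Let the state at $t=0$ have one-particle density matrix $S$, with $0\le S\le1$. The occupation number of a normalised mode $f$ at time $t$ is
\begin{equation}
N_t(f)=\langle e^{itH}f,\,S\,e^{itH}f\rangle .
\end{equation}
Write $\Op$ for Weyl quantisation, with homogeneous symbols smoothed near $p=0$. We call $S$ {\it admissible} if $\chi(S-\Op\,\pi_-)\chi$ is compact for every $\chi\in C_c^\infty(\R^3)$. This says that the state is the Dirac sea at short distances, and it is a weak form of the Hadamard condition.

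The group velocities of $H_0$ never vanish. By Cook's method the wave operators
\[
\Omega_\pm=\mbox{s-}\!\!\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}
\]
exist, are isometric, and satisfy $H\Omega_\pm=\Omega_\pm H_0$. The number $N_t(\Omega_+\varphi)$ is the occupation, at infinity, of the free outgoing packet $\varphi$ delayed by the time $t$.

\begin{theorem}
Suppose that
\begin{enumerate}
\item[(i)] the flow has a repelling light point;
\item[(ii)] there is a smooth function $\zeta$ on $\R^3$, without local maxima, such that $|v\cdot d\zeta|<|d\zeta|_x$ on the ergoregion;
\item[(iii)] $\theta$, $v$ and $W$ are real analytic near the ergoregion.
\end{enumerate}
Let $I\subset(0,\infty)$ be a compact interval of length $|I|>0$. Then there are $\nu>0$ and a packet $\varphi$ with energy in $I$ such that the translates $e^{2\pi ikH_0/|I|}\varphi$, $k\in\mathbb Z$, are orthonormal, and
\begin{equation}\label{main}
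\liminf_{t\to\infty}N_t(\Omega_+\varphi)\ge\nu
\end{equation}
for every admissible state. For $I\subset(-\infty,0)$ the same holds for the hole number $1-N_t$.
\end{theorem}

In particular, the mean number of quasiparticles emitted in the band $I$ up to time $t$ is at least $\nu|I|t/2\pi-o(t)$.

Condition (ii) excludes horizons. Suppose that the set of positions causally accessible from some point were bounded, and maximise $\zeta$ on its closure. The maximum cannot be subsonic, since signals there move in all directions and $\zeta$ has no local maximum. It cannot lie in the ergoregion, since the causal velocity $v+\nabla\zeta/|\nabla\zeta|_x$ increases $\zeta$ at a definite rate nearby. So every point can signal to infinity, and by the same argument every point can be reached from infinity. For a flow parallel to the $x^1$ axis one can take $\zeta=x^2$.

The proof has three steps. We isolate the modes that come out of the light point, show that they have all energies, and show that they cannot all stay hidden from infinity.

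We use the standard pseudodifferential calculus for the symbol classes $\mathcal S^k=S^k_{1,0}$. We also use the sharp G\aa rding inequality: if $0\le g\in\mathcal S^1$, then $\Op\,g\ge-C$, where $C$ is controlled by finitely many seminorms of $g$ \cite[\S18.1]{Hor}. A symbol that is bounded in $\mathcal S^0$ and vanishes for $|p|_x<1/\ve$ is $O(\ve)$ in $\mathcal S^1$. For such a symbol, remainders of one order lower have operator norm $O(\ve)$. If the symbol is nonnegative, its quantisation is $\ge-C\ve$.

There are self-adjoint operators $\Pi_\pm$ with principal symbols $\pi_\pm$ such that $[H,\Pi_\pm]$ has order $-1$ \cite{Tay}. To see this, let $c_0$ be the order zero symbol of $i[H,\Op\,\pi]$, where $\pi=\pi_\pm$. Let $r_0$ be the symbol of $(\Op\,\pi)^2-\Op\,\pi$, which has order $-1$. Commuting this operator with $H$ gives $c_0\pi+\pi c_0-c_0=i[H_1,r_0]$. The right side has no diagonal blocks, so $c_0$ is off-diagonal. Since $h_+-h_-=2|p|_x$, we can solve $i[H_1,r]=-c_0$ with $r$ Hermitian of order $-1$. We then take $\Pi=\Op(\pi+r)$.

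Fix a smooth nondecreasing function $\vartheta$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Define
\begin{equation}
a^\pm_\ve=b(x,\pm p)\,\vartheta(\ve|p|_x),\qquad A^\pm_\ve=\Pi_\pm\,\Op(a^\pm_\ve)\,\Pi_\pm .
\end{equation}

\begin{lemma}
If $b$ satisfies (\ref{B}), there are operators $0\le P_\pm\le1$ commuting with $H$ such that, for $0<\ve\le1$ and $\tau\ge0$,
\begin{equation}\label{mono}
e^{-i\tau H}A^\pm_{\ve e^{-\gamma\tau}}e^{i\tau H}\ge A^\pm_\ve-C\ve,\qquad P_\pm\ge A^\pm_\ve-C\ve .
\end{equation}
The constant $C$ depends only on $\gamma$ and on bounds for finitely many derivatives of $\theta,e_a,v,W,b$. Moreover $P_\pm\Omega_-=0$, and for every admissible state and every unit vector $f$,
\begin{equation}\label{sand}
\langle f,P_-f\rangle\le\liminf_{t\to\infty}N_t(f)\le\limsup_{t\to\infty}N_t(f)\le1-\langle f,P_+f\rangle .
\end{equation}
\end{lemma}

\begin{proof}
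We drop the signs where possible. Since $a_\ve(1-a_\ve)\ge0$, we have
\begin{equation}\label{proj}
A_\ve-A_\ve^2\ge-C\ve,\qquad\mbox{hence}\qquad -C\ve\le A_\ve\le1+C\ve .
\end{equation}
The symbol $a_\ve$ is scalar, and $\pi\{H_1,a_\ve\}\pi=\{h,a_\ve\}\pi$. Therefore
\[
-\gamma\ve\,\partial_\ve A_\ve-i[H,A_\ve]=\Pi\,\Op(g)\,\Pi+O(\ve),
\]
where, by (\ref{red}) and (\ref{B}),
\[
g=-\{h,b\}\,\vartheta+b\,\ve|p|_x\,\vartheta'\,\big(K(n,n)-\gamma\big)\ge0 .
\]
By G\aa rding's inequality, the $\tau$-derivative of $e^{-i\tau H}A_{\ve e^{-\gamma\tau}}e^{i\tau H}$ is $\ge-C\ve e^{-\gamma\tau}$. This is integrable, which proves the first inequality in (\ref{mono}). It also shows that this bounded family has a strong limit $P^\ve$ as $\tau\to\infty$, with $0\le P^\ve\le1$ and $P^\ve\ge A_\ve-C\ve$.

The limit $P^\ve$ is defined for every $\ve>0$. It increases with $\ve$ because $a_\ve$ does, and it satisfies $e^{itH}P^\ve e^{-itH}=P^{\ve e^{-\gamma t}}$. Hence the strong limit $P$ of $P^\ve$ as $\ve\to\infty$ commutes with $H$ and satisfies (\ref{mono}).

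Choose $\chi\in C_c^\infty$ equal to $1$ near the spatial support of $b$, so that $A_\ve=\chi A_\ve\chi+O(\ve)$. For $f=\Omega_-\varphi$ we have $\chi e^{i\tau H}f\to0$ as $\tau\to\infty$. Thus $P\Omega_-=0$.

Finally, put $U=1-S$ and $A=A^-_\ve$, and let $\ve\to0$. Then $A\to0$ strongly, so $A$ times a compact operator tends to zero in norm. Admissibility and $(1-\pi_-)\pi_-=0$ give $\|UA\|^2\le\|AUA\|\to0$. With (\ref{proj}),
\[
(U+A)-(U+A)^2=(U-U^2)+(A-A^2)-UA-AU\ge-o(1).
\]
Hence $U+A\le1+o(1)$, that is, $A^-_\ve\le S+o(1)$. In the same way $A^+_\ve\le1-S+o(1)$. Evaluate these inequalities on $e^{itH}f$ with $\ve e^{-\gamma t}$ in place of $\ve$. Letting $t\to\infty$ and then $\ve\to\infty$ gives (\ref{sand}).
\end{proof}

\begin{lemma}
At a repelling light point, $P_\pm1_I(H)\ne0$ for every nonempty open interval $I$.
\end{lemma}

\begin{proof}
We treat $P_-$; for $P_+$ replace $-p_0$ by $p_0$. Use the coordinates of (\ref{taylor}). Take a normalised function $F$ whose Fourier transform is smooth and compactly supported in $-2<p_1<-1$. Take a unit spinor $\eta$ in the range of $\pi_-(x_0,-p_0)$. Put
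\[
F_\lambda=\lambda F(\lambda s,\lambda^{1/2}y),\qquad w_\lambda=\Pi_-(F_\lambda\eta).
\]
As $\lambda\to\infty$ these functions concentrate at $x_0$ in the direction $-p_0$, and $\|w_\lambda\|\to1$.

By (\ref{taylor}), near that direction $h_-$ is a sum of order zero symbols multiplied by
\[
sp_1,\qquad y_iy_jp_1,\qquad y_ip_j,\qquad p_ip_j/p_1,
\]
with $i,j$ transverse. By scaling, each of these operators is uniformly bounded on $F_\lambda$. Since $H\Pi_--\Pi_-\Op\,h_-$ is bounded, $\|Hw_\lambda\|\le C$. The spectral measures $\mu_\lambda$ of the $w_\lambda$ are therefore tight, and a subsequence converges weakly to a probability measure $\mu$.

With $\ve=4/\lambda$ we have $(1-A^-_\ve)w_\lambda\to0$. Then (\ref{mono}) and (\ref{proj}) give, for each $\tau\ge0$,
\[
(1-P_-)w_\lambda\to0,\qquad (1-A^-_{\ve e^{-\gamma\tau}})\,e^{i\tau H}w_\lambda\to0 .
\]
If $e^{\gamma\tau}\ge10$, the symbol $a^-_{\ve e^{-\gamma\tau}}$ vanishes for $|p|_x<5\lambda/2$. So $A^-_{\ve e^{-\gamma\tau}}w_\lambda\to0$, and hence $\langle w_\lambda,e^{i\tau H}w_\lambda\rangle\to0$.

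The Fourier transform of $\mu$ thus has compact support. It follows that $\mu$ has a nonzero entire density, so $\mu(I)>0$. Along the subsequence,
\[
\liminf\,\langle w_\lambda,P_-1_I(H)w_\lambda\rangle=\liminf\mu_\lambda(I)\ge\mu(I)>0 .\qedhere
\]
\end{proof}

\begin{lemma}
Assume (ii) and (iii). Let $u=1_I(H)u$ for a compact interval $I$ not containing $0$. If $\Omega_+^*u=\Omega_-^*u=0$, then $u=0$.
\end{lemma}

\begin{proof}
Let $\mu$ be the spectral measure of $u$. The embedding of $L^2$ into the weighted Sobolev space $\langle x\rangle^2H^{-2}$ is Hilbert--Schmidt. Hence the map $F\mapsto F(H)u$, from $L^2(\mu)$ to that space, has a square integrable kernel:
\[
F(H)u=\int F(E)\,u_E\,d\mu(E),\qquad (H-E)u_E=0\quad\mbox{for $\mu$-almost every }E .
\]

We first show, by a version of Rellich's argument, that $u_E$ has compact support. Let $\chi$ vanish near the ball outside which $H=H_0$, and equal $1$ near infinity. Then $g_E=(H_0-E)\chi u_E=[H_0,\chi]u_E$ has compact support. For bounded $F$ and $\hat\varphi\in C_c^\infty(\R^3\setminus0)$, put
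\[
J(t)=\langle e^{-itH_0}\varphi,\,\chi e^{-itH}F(H)u\rangle .
\]
By hypothesis $J(\pm\infty)=0$. Also
\[
J'(t)=i\int F(E)\,\langle\varphi,e^{it(H_0-E)}g_E\rangle\,d\mu(E),
\]
and the integrand decays rapidly in $t$ by nonstationary phase. Integrate over each half-line. Since $F$ is arbitrary and a countable dense set of $\varphi$ suffices, we obtain for almost every $E$
\begin{equation}\label{rell}
\widehat{\chi u_E}(p)=(H_0(p)-E+i0)^{-1}\hat g_E(p)=(H_0(p)-E-i0)^{-1}\hat g_E(p).
\end{equation}
This also holds near $p=0$, where $H_0(p)-E$ is invertible.

The determinant of $H_0(p)-E$ is $\Delta=(E-v_\infty\cdot p)^2-|p|^2$. The two expressions in (\ref{rell}) agree only if the entire function $\mathrm{adj}(H_0(p)-E)\,\hat g_E(p)$ vanishes on the real ellipsoid $\Delta=0$. It then vanishes on the complex quadric $\Delta=0$, which is smooth and connected, so its quotient by $\Delta$ is entire. An entire quotient of the Fourier transform of a compactly supported distribution by a polynomial is again such a transform \cite[Theorem 7.3.2]{Hor}. Hence $u_E$ has compact support.

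Suppose this support is nonempty, and let $\zeta$ attain its maximum on it at $x_1$. If $x_1$ is in the ergoregion, then
\[
\det H_1(x_1,d\zeta)=(v\cdot d\zeta)^2-|d\zeta|_x^2\ne0 .
\]
The level surface of $\zeta$ is noncharacteristic, and the coefficients are analytic. Holmgren's theorem gives $u_E=0$ near $x_1$.

If $x_1$ is outside the ergoregion, then $H$ is elliptic near $x_1$ and $u_E$ is smooth there. Applying $(v^j-\sigma^ae^j_a)p_j$ gives a second order system whose principal part is a real scalar elliptic operator. A solution of such a system that vanishes on an open subset of a connected domain vanishes throughout the domain \cite{Aro}. Since $x_1$ is not a local maximum of $\zeta$, we again get $u_E=0$ near $x_1$.

Both cases contradict the choice of $x_1$. So $u_E=0$ for almost every $E$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Lemma 2 the range of $P_-1_I(H)$ contains a vector $u\ne0$. Lemma 1 gives $\Omega_-^*u=0$, so Lemma 3 gives $\Omega_+^*u\neq0$. Hence the nonnegative operator
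\[
X=\Omega_+^*P_-1_I(H)\Omega_+
\]
is not zero. It commutes with $H_0$. The positive part of $H_0$ is multiplication by $E$ on $L^2((0,\infty);L^2(S^2))$, and in this representation $X$ is multiplication by operators $X(E)\ge0$. For some unit vector $\eta\in L^2(S^2)$,
\[
\nu=|I|^{-1}\int_I\langle\eta,X(E)\eta\rangle\,dE>0 .
\]
The packet $\varphi(E)=|I|^{-1/2}1_I(E)\,\eta$ has orthonormal translates, and (\ref{sand}) gives (\ref{main}). For holes, use $P_+$.
\end{proof}

An ergoregion alone does not give this effect. Consider the Lense--Thirring vortex of \cite{GdA} in a film, with a smooth core and with the flow cut off at large radius:
\[
e_a=c(r)\partial_a,\qquad v=\omega_{LT}(r)\,\partial_\phi,\qquad W=0 .
\]
Condition (ii) holds with $\zeta=r^2$. The flow is tangent to the sonic circles, so there is no light point.

The Hamiltonian commutes with $-i\partial_\phi+\sigma^3/2$. On each eigenspace $v\cdot p$ is bounded, so $H$ and $H_0$ have the same domain there. Also $1_I(H)(H-H_0)1_I(H_0)$ is trace class for bounded $I$. Birman's theorem \cite[Theorem XI.10]{RS} then shows that $\Omega_+$ and $\Omega_-$ have the same range. So for $\varphi$ of positive energy, $\Omega_+\varphi=\Omega_-\varphi'$ with $\varphi'$ of positive energy. In the admissible state $S=1_{(-\infty,0)}(H_0)$ this gives
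\[
N_t(\Omega_+\varphi)\to\langle\varphi',S\varphi'\rangle=0 .
\]
Thus this vortex emits no steady flux, and hypothesis (i) cannot be dropped.

\section{Hawking temperature of a moving domain wall of finite size}

We now close the planar wall of \cite{GdA} into a sphere of radius $R$. It moves with speed $0<v_S<1$ along the unit vector $m$ of the $x^1$ axis. In the frame of the wall,
\begin{equation}\label{bubble}
ds^2=-dt^2+\frac{(dx+v_S\,m\,dt)^2}{c^2},\qquad c=\Lambda(\rho),\qquad\rho=\frac{r^2-R^2}{2R},
\end{equation}
with $e_a=c\,\partial_a$ and $W=0$. The profile $\Lambda$ is fixed, smooth, and bounded together with all its derivatives. We assume that for some $s_1>0$
\[
\inf\Lambda>0,\quad \Lambda(0)=v_S,\quad \Lambda'(0)=\kappa>0,\quad \Lambda>v_S\mbox{ on }(0,\infty),\quad \Lambda=1\mbox{ on }[s_1,\infty).
\]
The derivatives of $c$ are then bounded uniformly for $R\ge1$. With $c'=dc/dr$ and $\hat r=x/r$, the torsion (\ref{tors}) is
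\begin{equation}
K_{ab}=v_S\,\frac{c'}{c}\,(m\cdot\hat r)\,\delta_{ab}.
\end{equation}
The front pole $x=Rm$ is a repelling light point, at which $K_{ab}=\kappa\delta_{ab}$.

Condition (ii) holds with $\zeta=x^2$, so there is no horizon for any $R$. If $\Lambda$ is analytic on $(-\infty,s_1)$, Theorem 1 applies for every $R>0$. For large $R$ we can find the spectrum, and analyticity is not needed.

Write $x=(R+s,y)$ and $w(s)=\Lambda(s)-v_S$. For $s>0$ define the tortoise coordinate by $dz=ds/w$, normalised so that $z=\kappa^{-1}\ln s+O(s)$ as $s\to0$. Take a normalised $F\in C_c^\infty(\R)$ supported in $z>z(s_1)$, and write
\[
F(z)=(2\pi)^{-1/2}\int\hat F(E)\,e^{iEz}\,dE .
\]
Take also a normalised $Y\in C_c^\infty(\R^2)$ and a unit spinor $\eta$ with $\sigma^1\eta=\eta$. With $L=R^{1/5}$ and $Y_L=L^{-1}Y(y/L)$, define
\begin{equation}
g_\tau(s)=w(s)^{-1/2}F(z(s)+\tau),\qquad f_R=g_0(s)\,Y_L(y)\,\eta .
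\end{equation}
The mode $f_R$ is a beam in the uniform region ahead of the wall, with longitudinal energy distribution $|\hat F(E)|^2$.

\begin{theorem}
There are constants $C$ and $R_0$, depending only on $\Lambda$, $F$ and $Y$, such that for $R\ge R_0$ and every admissible state
\begin{equation}\label{FD}
\limsup_{t\to\infty}\left|N_t(f_R)-\int\frac{|\hat F(E)|^2\,dE}{e^{E/T_H}+1}\right|\le C\,\frac{\ln R}{R^{1/5}},
\qquad T_H=\frac{K(n,n)|_{\rm pole}}{2\pi}=\frac\kappa{2\pi}.
\end{equation}
Moreover $\|\Omega_+f_R-f_R\|\to0$ as $R\to\infty$, so the same limiting spectrum is observed at infinity.
\end{theorem}

The order of limits matters. A planar approximation can describe the wall only for a finite time, whereas (\ref{FD}) takes $t\to\infty$ at fixed $R$.

\begin{proof}
{\it Step 1: a cutoff uniform in $R$.} The rays obey
\[
\dot x=-v_Sm+cn,\qquad \dot n=-c'\big(\hat r-(n\cdot\hat r)n\big).
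\]
In this step $\perp$ denotes projection orthogonal to $\hat r$. Put
\[
\xi=c-v_S\,m\cdot\hat r,\qquad\alpha=1-n\cdot\hat r,\qquad\beta=1-m\cdot\hat r .
\]
Then $\dot r=\xi-c\alpha$ and $d\hat r/dt=(cn_\perp-v_Sm_\perp)/r$. Hence
\begin{align*}
\dot\alpha&=(c'-c/r)|n_\perp|^2+v_S\,m_\perp\cdot n_\perp/r,\\
\dot\beta&=(v_S|m_\perp|^2-c\,m_\perp\cdot n_\perp)/r,\\
\dot\xi&=c'(\xi-c\alpha)+v_S\dot\beta .
\end{align*}
For $\ell=\frac12\xi^2+\alpha+\beta$ we find
\[
\dot\ell=c'\xi^2+\Big(c'-\frac cr\Big)|n_\perp|^2+\frac{v_S}r|m_\perp|^2-cc'\xi\alpha+\frac{v_S-c}r\,m_\perp\cdot n_\perp+v_S\,\xi\dot\beta .
\]
Consider the component of $\{\ell\le\delta\}$ that contains the light point. On it $\xi$, $c-v_S$ and $c'-\kappa$ are $O(\sqrt\delta)$ uniformly in $R$, and $\alpha\le|n_\perp|^2$. For a small fixed $\delta$ and all large $R$, therefore,
\[
\dot\ell\ge\frac\kappa2\big(\xi^2+|n_\perp|^2\big)+\frac{v_S}{2r}|m_\perp|^2\ge0,\qquad K(n,n)\ge\frac\kappa2 .
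\]
Let $b=1-\vartheta(2\ell/\delta)$ on this component and $b=0$ elsewhere. It satisfies (\ref{B}), and its derivatives are bounded uniformly in $R$. So Lemma 1 holds with a constant independent of $R$.

\smallskip
{\it Step 2: propagation back to the pole.} The function $g_\tau$ solves $\partial_\tau g=\frac i2(wp_1+p_1w)g$, and $\|\partial_sg_\tau\|\le Ce^{\kappa\tau}$. Put $\psi_\tau=g_\tau Y_L\eta$. On its support $s$ is bounded, $|y|\le CL$, and $\rho=s+(s^2+|y|^2)/2R$. So $c-\Lambda(s)$ and its $s$-derivative are $O(L^2/R)$, while $\nabla_yc=O(L/R)$. Consequently
\[
\|(\partial_\tau-iH)\psi_\tau\|\le C\big(L^{-1}+L^2R^{-1}e^{\kappa\tau}\big).
\]
Choose $\tau_1$ by $e^{\kappa\tau_1}=\lambda=R^{2/5}$, and define $G\in C_c^\infty(0,\infty)$ by
\[
G(s)=(\kappa s)^{-1/2}F(\kappa^{-1}\ln s).
\]
Then $g_{\tau_1}=\lambda^{1/2}G(\lambda s)+O(1/\lambda)$ in $L^2$. Duhamel's formula gives
\begin{equation}\label{duh}
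e^{i\tau_1H}f_R=\psi+O(R^{-1/5}\ln R),\qquad\psi=\lambda^{1/2}G(\lambda s)\,Y_L(y)\,\eta .
\end{equation}

\smallskip
{\it Step 3: the thermal factor.} This is the usual computation (compare \cite{DR,JV}). We have
\[
G(s)=(2\pi\kappa)^{-1/2}\int\hat F(E)\,s^{-1/2+iE/\kappa}\,dE .
\]
For real $j$, the Fourier transform of $s_+^{-1/2+ij}$ is $(2\pi)^{-1/2}\Gamma(\frac12+ij)(ik)^{-1/2-ij}$, and $|\Gamma(\frac12+ij)|^2=\pi/\cosh\pi j$. Plancherel's theorem in the variable $\ln|k|$ gives
\begin{equation}\label{mellin}
\int_{k<0}|\hat G(k)|^2\,dk=\int\frac{|\hat F(E)|^2\,dE}{e^{2\pi E/\kappa}+1}\equiv\mathcal N,\qquad
\int_{k>0}|\hat G(k)|^2\,dk=1-\mathcal N .
\end{equation}

\smallskip
{\it Step 4: all later times.} Put $\ve=R^{-1/5}$. Let $0\le\chi\le1$ equal $1$ on the support of $\psi$ and be supported in $|s|\le\delta'$, $|y|\le\delta'\sqrt R$, with uniformly bounded derivatives. Let $a_0(p)$ be $\vartheta(\ve|p|\inf\Lambda)$ times a cutoff to a narrow cone about $m$. If $\delta'$ and the cone are small, then $a_\ve^\pm\ge\chi^2a_0(\pm p)$. In this model $\pi_\pm$ does not depend on $x$, so G\aa rding's inequality gives
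\[
\langle\psi,A_\ve^\pm\psi\rangle\ge\int a_0(\pm p)\,\frac12\Big(1\pm\frac{p_1}{|p|}\Big)|\hat\psi(p)|^2\,dp-C\ve .
\]
For $\pm p_1\ge C/\ve$, the weight multiplying $|\hat\psi|^2$ is at least $1-C\ve^2(p_2^2+p_3^2)$. The strip $|p_1|<C/\ve$ carries mass $O(1/\ve\lambda)=O(\ve)$, because $\hat G$ is bounded. By (\ref{mellin}),
\[
\langle\psi,A^-_\ve\psi\rangle\ge\mathcal N-C\ve,\qquad\langle\psi,A^+_\ve\psi\rangle\ge1-\mathcal N-C\ve .
\]
The operators $P_\pm$ commute with $H$, so (\ref{mono}) and (\ref{duh}) yield
\[
\langle f_R,P_-f_R\rangle\ge\mathcal N-CR^{-1/5}\ln R,\qquad\langle f_R,P_+f_R\rangle\ge1-\mathcal N-CR^{-1/5}\ln R .
\]
The two sides of (\ref{sand}) now give (\ref{FD}).

\smallskip
{\it Step 5: the beam is outgoing.} We have $H=H_0$ on $s\ge s_1$. For $\tau>0$ let $f^\tau$ be $f_R$ translated by $(1-v_S)\tau m$. By Duhamel's formula, both $e^{-i\tau H}f_R$ and $e^{-i\tau H_0}f_R$ equal $f^\tau+O(\tau/L)$. Hence
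\[
\|\Omega_+f_R-f_R\|\le\|\Omega_+f^\tau-f^\tau\|+C\tau/L .
\]
Given $\delta''>0$, approximate $g_0$ and $Y$ within $\delta''$ by functions whose Fourier transforms are smooth and compactly supported, with that of the first vanishing near $p_1=0$. Then replace $\eta$ by $\pi_{{\rm sgn}\,p_1}(p)\eta$, at a further cost $O(1/L)$. Call the resulting approximation of $f^\tau$ by the name $\varphi^\tau$.

For large $L$, the group velocity of $\varphi^\tau$ along $m$ exceeds $(1-v_S)/2$. Integration by parts in $p_1$, at fixed transverse momentum, gives
\[
\|1_{\{s\le s_1+1\}}\,e^{-itH_0}\varphi^\tau\|\le C_{\delta''}(\tau+t)^{-2}
\]
for large $\tau$ and all $t\ge0$, uniformly in $L$. Cook's integral, with a cutoff rising from $0$ to $1$ on $s_1\le s\le s_1+1$, then gives $\|\Omega_+\varphi^\tau-\varphi^\tau\|\le C_{\delta''}/\tau$. Let $R\to\infty$, then $\tau\to\infty$, and then $\delta''\to0$.
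\end{proof}

\section{Conclusions}

Steady Hawking emission of Weyl quasiparticles does not require a horizon. One repelling light point supplies high-frequency modes for ever, at a redshift rate given by the effective torsion. For an analytic horizonless flow, some of these modes reach infinity in every energy band. For a large moving spherical wall, the beam leaving the front pole is thermal with $T_H=K(n,n)/2\pi$, up to an explicit error. This derives the temperature formula of \cite{GdA} from the quantum field, in $(3+1)$ dimensions and without the horizon on which it was based. It also identifies what the axisymmetric vortex lacks.

The results have limits. Theorem 1 gives a positive flux but not its shape, and no claim is made that a small ergoregion radiates thermally. The background is prescribed and the spectrum is linear at all momenta, as in Hawking's calculation. In real $^3$He-A, nonlinear dispersion and back-reaction may end the steady regime, since modes are blueshifted at the rear pole of the wall. Natural next problems are to estimate that time, to compute the spectrum when $\kappa R$ is of order one, and to decide whether analyticity can be removed from Theorem 1.

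\end{document}
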